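\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ddd}{{\rm d}}
\newcommand{\paa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{notations}[lemma]{Notations}
\numberwithin{equation}{section}

\begin{document}

\title{The remaining germs of 3-dimensional $F$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

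\begin{abstract}
Basalaev and Hertling classified the germs of 3-dimensional $F$-manifolds except for two classes. Both classes are treated here. The generically semisimple germs are classified completely, by normal forms if there is an Euler field and by finite covering data in general. The simple ones are given by genus zero subgroups of the modular group. The germs in the other class correspond to pairs of a function and a foliation. Their isomorphism problem contains the conjugacy problem for germs of biholomorphisms of $(\C,0)$ with an indifferent fixed point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{c1}

\noindent
The tangent bundle of a Frobenius manifold \cite{Du96} carries a multiplication. Hertling and Manin \cite{HM99} isolated what remains of it when the metric is forgotten. An {\it $F$-manifold} is a complex manifold $M$ with a holomorphic, commutative and associative multiplication $\circ$ on $TM$ and a unit field $e$ such that
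\begin{equation}\label{1.1}
\Lie_{X\circ Y}(\circ)=X\circ\Lie_Y(\circ)+Y\circ\Lie_X(\circ).
\end{equation}
A holomorphic vector field $E$ with $\Lie_E(\circ)=\circ$ is an {\it Euler field}.

Hertling \cite{He02} developed the local theory, classified the germs of dimension 2 and began the study of dimension 3. Basalaev and Hertling \cite{BH21} sorted the 3-dimensional germs $(M,0)$ by two algebras, the algebra $T_0M$ and the {\it generic type}, which is the algebra $T_pM$ at a generic point. Each of them is one of
\begin{align*}
Q^{(1)}&=\C[x_1,x_2]/(x_1,x_2)^2, & Q^{(2)}&=\C[x]/(x^3),\\
Q^{(3)}&=\C\oplus\C[x]/(x^2), & Q^{(4)}&=\C\oplus\C\oplus\C .
\end{align*}
Germs of generic type $Q^{(4)}$ are called {\it generically semisimple}. The classification in \cite{BH21} leaves two cases open, namely $T_0M\cong Q^{(1)}$ with generic type $Q^{(3)}$ or $Q^{(4)}$. For these it gives examples \cite[Lemmas 5.8, 6.4, 6.5]{BH21}.

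This paper treats both cases. Our arguments need no assumption on $T_0M$, so the known germs of these generic types reappear as special cases. The results are located as follows.

\begin{center}\small
\begin{tabular}{c|l|l|l}
generic type & germs & described by & \\ \hline
$Q^{(3)}$ & all & a function and a foliation & Theorems \ref{t3.1}, \ref{t3.2}\\
$Q^{(4)}$ & simple & subgroups of $PSL_2(\Z)$ & Corollary \ref{t5.3}\\
$Q^{(4)}$ & with Euler field & normal forms & Theorem \ref{t5.1}\\
$Q^{(4)}$ & all & finite covering data & Theorems \ref{t4.2}, \ref{t6.5}
\end{tabular}
\end{center}

The two generic types behave very differently. The generically semisimple germs have no functional moduli. Each is determined by discrete data and finitely many complex parameters. With an Euler field, the main family is indexed by rational functions of one variable, and every nonconstant rational function occurs. Every dessin d'enfant of genus zero yields a simple germ. Without an Euler field we obtain a bijection with data which consist of points and permutations and are subject to numerical conditions. We do not obtain closed formulas for the multiplication in that generality.

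For generic type $Q^{(3)}$ we construct all germs, describe their Euler fields and give a criterion for isomorphism. We do not give normal forms. Theorem \ref{t3.2} shows the obstacle: already among the germs with Euler field and smooth caustic, a list of isomorphism classes would contain a list of the conjugacy classes of all germs of biholomorphisms of $(\C,0)$ with multiplier of modulus 1.

Several ingredients come from earlier work. The Lyashko--Looijenga map of an $F$-manifold and its branching are due to Hertling \cite[3.5]{He02}, following Looijenga and Lyashko. He also proved that an irreducible simple germ with Gorenstein algebra $T_0M$ comes from a Coxeter group \cite[Theorem 18.3]{He99}. The passage from Lyashko--Looijenga maps to dessins is familiar for Hurwitz spaces \cite[ch.~5]{LZ04}. The cubic form used below is that of a triple cover \cite{Mi85}, and it appears in \cite[(4.25)]{BH21}. In the generically semisimple case it defines a hexagonal 3-web. Agafonov \cite{Ag11} classified weighted homogeneous hexagonal 3-webs whose cubic form does not vanish at the origin, which for us is the case $T_0M\not\cong Q^{(1)}$. His use of the Jordan decomposition of a symmetry recurs in section \ref{c5}. Antonov and Konyaev \cite[Theorem 3.2]{AK23} gave a semi-normal form for 3-dimensional $F$-manifolds with a generically regular Euler field with two eigenvalues. Section \ref{c6} adapts Jung's method for finite maps of surfaces to maps which are not finite.

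Section \ref{c2} collects the facts which we need. Section \ref{c3} deals with generic type $Q^{(3)}$. Section \ref{c4} determines which maps are Lyashko--Looijenga maps of 3-dimensional germs. Section \ref{c5} classifies those with an Euler field, and section \ref{c6} classifies all of them.

\section{General facts and a cubic form}\label{c2}

\noindent
We write $S=(\C^2,0)$, with coordinates $x,y$, and $\OO=\C\{x,y\}$. A 3-dimensional germ will be presented as $M=(\C,0)\times S$ with $e=\paa_t$, where $t$ is the coordinate on the first factor. By \eqref{1.1} the multiplication does not depend on $t$.

\begin{theorem}\label{t2.1}
(a) \cite[Theorem 2.11]{He02} The decomposition of $T_0M$ into local algebras extends to a decomposition of $(M,0)$ into a product of irreducible germs of $F$-manifolds. Euler fields decompose accordingly.

(b) \cite[Example 2.12, Theorem 4.7]{He02} The only 1-dimensional germ is $A_1$, with $e=\paa_u$ and Euler fields $(u+c)\paa_u$. The only nowhere semisimple 2-dimensional germ is $\NN_2$, with $e=\paa_u$, $\paa_s\circ\paa_s=0$ and Euler fields $(u+c)\paa_u+g(s)\paa_s$. The other 2-dimensional germs are $I_2(\nu)$, $\nu\geq2$, with $e=\paa_u$ and $\paa_s\circ\paa_s=s^{\nu-2}e$. Here $I_2(2)=A_1^2$.

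(c) \cite[Theorem 3.3, Lemma 3.4]{He02}, \cite[Theorem 2.15]{BH21} Let $(M,0)$ be generically semisimple. Let $L\subset T^*M$ be its analytic spectrum, the space of algebra homomorphisms $T_pM\to\C$, and let $\alpha$ be the canonical 1-form. There is a unique continuous function $\Phi$ on $L$ which vanishes over $0$, is holomorphic on $L^{reg}$ and satisfies $\ddd\Phi=\alpha$ there. Near a semisimple point its branches $u_i$ are canonical coordinates, i.e.\ $\paa_{u_i}\circ\paa_{u_k}=\delta_{ik}\paa_{u_i}$.

The germ has an Euler field if and only if $E_0=\sum u_i\paa_{u_i}$ extends holomorphically to $(M,0)$. Then the Euler fields are the sums of $E_0$ and constant linear combinations of the unit fields of the irreducible factors.
\end{theorem}

The references state (c) for irreducible germs. The general case follows with (a).

\begin{lemma}\label{t2.2}
Let $\circ$ be a holomorphic, commutative and associative multiplication with unit $\paa_t$ which is independent of $t$ and is given over a dense open subset of $S$. For $X\in TS$ let $C(X)\in\bigwedge^2TS$ be the class of $X\wedge(X\circ X)$ modulo $e$. So $C$ is a cubic form with values in $\bigwedge^2TS$.

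(a) $T_pM\cong Q^{(1)}$ if and only if $C$ vanishes at $p$.

(b) Suppose that $X\circ$ has trace zero for all $X\in TS$. Then the multiplication extends holomorphically to $M$ if and only if $C$ extends holomorphically to $S$.
\end{lemma}

{\bf Proof:} Adding a multiple of $e$ to $X$ does not change $C(X)$. Let $\psi_1,\psi_2$ be the fields of trace zero which are congruent to $\paa_x,\paa_y$ modulo $e$. By \cite[(4.19)--(4.21)]{BH21},
\begin{align*}
\psi_1\circ\psi_1&=\tfrac13a_2\psi_1+a_3\psi_2-\tfrac23R_1e,\\
\psi_1\circ\psi_2&=-\tfrac13c_3\psi_1-\tfrac13a_2\psi_2+R_3e,\\
\psi_2\circ\psi_2&=c_2\psi_1+\tfrac13c_3\psi_2-\tfrac23R_2e,
\end{align*}
where the $R_i$ are fixed quadratic forms in $a_2,a_3,c_2,c_3$. Therefore
\[
C=(a_3\,\ddd x^3-a_2\,\ddd x^2\ddd y+c_3\,\ddd x\,\ddd y^2-c_2\,\ddd y^3)\;\paa_x\wedge\paa_y .
\]
This gives (b). Part (a) is \cite[(4.12)]{BH21}. \hfill$\Box$

\section{Germs of generic type $Q^{(3)}$}\label{c3}

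\noindent
For $f\in\OO-\{0\}$ with $f(0)=0$, let $h$ be a greatest common divisor of the partial derivatives $f_x,f_y$. If $f=\prod f_i^{m_i}$ is the decomposition into irreducible factors, then $h=\prod f_i^{m_i-1}$ up to a unit. The ideal $I_f:=(f_x/h,f_y/h)$ has finite codimension in $\OO$.

\begin{theorem}\label{t3.1}
Let $f$ and $h$ be as above, and let $\xi$ be a holomorphic vector field on $S$ with $\xi(f)=h^2$. Let $M(f,\xi)$ be $(\C,0)\times S$ with $e=\paa_t$ and
\begin{equation}\label{3.1}
X\circ Y=\frac{X(f)}{h}\cdot\frac{Y(f)}{h}\cdot\xi\qquad\text{for }X,Y\in TS.
\end{equation}

(a) $M(f,\xi)$ is a germ of an $F$-manifold of generic type $Q^{(3)}$. Every such germ arises in this way.

(b) $M(f,\xi)\cong M(f',\xi')$ if and only if an automorphism of $S$ carries $f$ to $f'$ and the foliation defined by $\xi$ to that defined by $\xi'$.

(c) The germ is irreducible if and only if $\ddd f(0)=0$. It has $T_0M\cong Q^{(1)}$ if and only if $\xi$ or $\ddd f/h$ vanishes at $0$.

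(d) The Euler fields of an irreducible germ are the fields $(t+c)\paa_t+\eps$, where $c\in\C$ and $\eps$ is a holomorphic vector field on $S$ with $\eps(f)=f$ and $[\eps,\xi]\wedge\xi=0$.

(e) A function $f$ occurs if and only if $h\in I_f$. Then $\xi$ is unique up to adding $a\cdot(f_y\paa_x-f_x\paa_y)/h$ with arbitrary $a\in\OO$. Every $f$ with all $m_i\geq3$ occurs. The square of a reduced function $g$ occurs if and only if $g$ is quasihomogeneous in suitable coordinates. A reduced $f$ occurs if and only if $\ddd f(0)\neq0$.
\end{theorem}

{\bf Proof:}
(a) Let $(M,0)$ have generic type $Q^{(3)}$. Outside a proper analytic subset, $M$ is locally $A_1\times\NN_2$. So it has local coordinates $(u_1,u_2,s)$ with
\begin{equation}\label{3.2}
\begin{split}
X\circ Y={}&X(u_1)Y(u_1)\,\paa_{u_1}+X(u_2)Y(u_2)\,\paa_{u_2}\\
&+\bigl(X(u_2)Y(s)+X(s)Y(u_2)\bigr)\paa_s .
\end{split}
\end{equation}
The forms $\ddd u_1$ and $\ddd u_2$ are the algebra homomorphisms which belong to the summands of dimension 1 and 2. Hence they do not depend on the local coordinates. Their values on $X$ are eigenvalues of $X\circ$, so they are locally bounded and extend to closed holomorphic forms on $(M,0)$. Write $\ddd u_2=\ddd t$ and $\ddd u_1=\ddd t+\ddd f$ with $t(0)=f(0)=0$. Then $e(t)=1$, $e(f)=0$ and $f\neq0$. The flow of $e$ identifies $M$ with $(\C,0)\times S$, where $S=\{t=0\}$.

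The idempotent $\zeta=\paa_{u_1}$ does not depend on the local coordinates either. It commutes with $e$ and satisfies $\zeta(t)=0$ and $\zeta(f)=1$. For $X,Y\in TS$, \eqref{3.2} reads $X\circ Y=X(f)Y(f)\zeta$. Thus $f_x^2\zeta$ and $f_y^2\zeta$ are holomorphic. As $f_x/h$ and $f_y/h$ are coprime, $\xi:=h^2\zeta$ is holomorphic. This gives \eqref{3.1}.

Conversely, let $(f,\xi)$ be given. Near a point with $h\neq0$ choose a function $s$ with $\xi(s)=0$ and $\ddd s\neq0$. In the coordinates $(u_1,u_2,s)=(t+f,t,s)$ we have $\paa_{u_1}=\xi/h^2$, and \eqref{3.1} becomes \eqref{3.2}. So associativity and \eqref{1.1} hold on a dense set, hence everywhere.

(b) The data $t$, $f$ and $\zeta$ were obtained canonically, and they determine the multiplication. The field $\zeta$ is the only meromorphic field which is tangent to the foliation and satisfies $\zeta(f)=1$.

(c) For $X\in TS$ the eigenvalues of $X\circ$ are $X(f),0,0$. This shows the first claim. The second follows from Lemma \ref{t2.2} (a) and $C(X)=(X(f)/h)^2\,X\wedge\xi$.

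(d) By Theorem \ref{t2.1}, $E$ is an Euler field if and only if, in the coordinates $(u_1,u_2,s)$, the functions $E(u_i)-u_i$ are constant and $E(s)$ depends only on $s$. This means that $E=(t+c)\paa_t+\eps$, where $\eps$ is a field on $S$ which preserves the foliation and for which $\eps(f)-f$ is constant. The constant is zero if $\ddd f(0)=0$.

(e) The equation $\xi(f)/h=h$ is linear in the components of $\xi$, and its coefficients $f_x/h$ and $f_y/h$ are coprime. This shows the first two claims. The function $f$ is integral over $(f_x,f_y)$ \cite[7.1]{HS06}, so $g=f/h$ is integral over $I_f$. By the Brian\c{c}on--Skoda theorem \cite[13.3]{HS06}, every ideal $I\subset\OO$ contains the integral closure of $I^2$. Hence $g^2\in I_f$. If all $m_i\geq3$, then $g^2$ divides $h$. For $f=g^2$ the condition is $g\in(g_x,g_y)$, which by Saito's theorem \cite{Sa71} means that $g$ is quasihomogeneous. For reduced $f$ it is $1\in(f_x,f_y)$. \hfill$\Box$

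\begin{theorem}\label{t3.2}
Fix a real number $\lambda<0$. For $b\in\OO$ with $b(0)=\lambda$, the formulas
\[
\paa_x\circ\paa_x=2(x\paa_x+yb\,\paa_y),\qquad \paa_x\circ\paa_y=\paa_y\circ\paa_y=0
\]
define a germ $M_b$ of generic type $Q^{(3)}$ which has $T_0M_b\cong Q^{(1)}$ and an Euler field. Assign to $M_b$ the holonomy of the foliation $x\,\ddd y=yb\,\ddd x$ along the separatrix $y=0$. This is a bijection from the isomorphism classes of the germs $M_b$ to the conjugacy classes of germs of biholomorphisms of $(\C,0)$ with multiplier $\exp(2\pi i\lambda)$.
\end{theorem}

{\bf Proof:}
We have $M_b=M(x^2,\xi)$ with $h=x$ and $\xi=\frac12(x\paa_x+yb\,\paa_y)$. By Theorem \ref{t3.1} (d), $t\paa_t+\xi$ is an Euler field.

We use two theorems on these foliations, both recalled in \cite{DL20}. Two of them are equivalent under an automorphism of $S$ which preserves each axis if and only if their holonomies are conjugate \cite{MM80}. Every germ with multiplier $\exp(2\pi i\lambda)$ is conjugate to such a holonomy \cite{PY94}.

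An isomorphism $M_b\cong M_{b'}$ gives an equivalence of the foliations which preserves $x^2$. The axes are the only separatrices, so it preserves each axis. Conversely, let $\varphi$ be an equivalence of the foliations which preserves each axis. Then $x\circ\varphi=x\exp(\tau)$ with $\tau\in\OO$. Let $\phi_s$ be the flow of $2\xi$. As $\xi(0)=0$, the map $\psi(p)=\phi_{\tau(p)}(p)$ is an automorphism of $S$. It preserves the foliation of $\xi$, and $x\circ\psi=x\exp(\tau)$. So $\varphi\circ\psi^{-1}$ preserves $x$, and Theorem \ref{t3.1} (b) applies. \hfill$\Box$

\begin{remark}\label{t3.3}
By results of \'Ecalle, Malgrange and Voronin, these conjugacy classes have infinite-dimensional moduli for rational $\lambda$. By results of Yoccoz the same holds for certain irrational $\lambda$. See \cite{DL20} for references. In contrast, the irreducible germs of generic type $Q^{(3)}$ with $T_0M\cong Q^{(2)}$ form a single series \cite[Theorem 5.6]{BH21}.
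\end{remark}

\section{Lyashko--Looijenga maps in dimension 3}\label{c4}

\noindent
Let $\Lambda=(U,V):S\to(\C^2,0)$ be a holomorphic map germ with $\ddd U\wedge\ddd V\neq0$. Let $f_1,f_2,f_3$ be the roots of $z^3+Uz+V$, and put
\begin{gather*}
\delta_1=f_1-f_2,\qquad \delta_2=f_2-f_3,\qquad \delta_3=f_3-f_1,\\
\Delta=4U^3+27V^2=-(\delta_1\delta_2\delta_3)^2,\qquad \omega=\frac{\ddd U\wedge\ddd V}{\Delta}.
\end{gather*}
Let $\eps$ be the meromorphic vector field on $S$ with $\eps(U)=2U$ and $\eps(V)=3V$. Outside the zero sets of $\Delta$ and $\ddd U\wedge\ddd V$, the functions $u_i=t+f_i$ are local coordinates on $(\C,0)\times S$. Declaring them to be canonical coordinates defines there an $F$-manifold with unit $\paa_t$. We call it $M(\Lambda)$.

\begin{definition}\label{t4.1}
For an irreducible curve germ $\Gamma\subset S$, let $m(\Gamma):=-\ord_\Gamma\omega$. Call $\Gamma$ a {\it base curve} if $U$ and $V$ both vanish on it. The map $\Lambda$ is {\it admissible} if every $\Gamma$ satisfies the following conditions.
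\begin{list}{}{}
\item[(A1)] If $\Delta$ does not vanish on $\Gamma$, then $m(\Gamma)=0$.
\item[(A2)] If $\Delta$ vanishes on $\Gamma$ and $\Gamma$ is not a base curve, then $\ord_\Gamma\Delta\geq2$.
\item[(A3)] If $\Gamma$ is a base curve, then $m(\Gamma)\geq3$.
\end{list}
\end{definition}

For a generically semisimple germ of dimension 3, being {\it simple} in the sense of \cite[Definition 2.9]{BH21} means that the points $p$ at which $T_pM$ is a local algebra form a set of dimension at most 1.

\begin{theorem}\label{t4.2}
(a) The multiplication of $M(\Lambda)$ extends holomorphically to $(\C,0)\times S$ if and only if $\Lambda$ is admissible. Its cubic form is
\begin{equation}\label{4.1}
C=\pm\frac{1}{3\omega}\cdot\frac{\ddd\delta_1}{\delta_1}\,\frac{\ddd\delta_2}{\delta_2}\,\frac{\ddd\delta_3}{\delta_3}.
\end{equation}
Along a base curve $\Gamma$, it vanishes to order $m(\Gamma)-3$.

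(b) $\Lambda\mapsto M(\Lambda)$ is a bijection from admissible maps, up to automorphisms of $S$, to isomorphism classes of generically semisimple germs of dimension 3.

(c) $M(\Lambda)$ has an Euler field if and only if $\eps$ is holomorphic.

(d) $M(\Lambda)$ is simple if and only if $\Lambda$ has no base curve. Then it has an Euler field.
\end{theorem}

{\bf Proof:}
(a) The eigenvalues of $X\circ$ are the numbers $X(u_i)$, with sum $3X(t)$. So Lemma \ref{t2.2} (b) applies. Evaluating
$\ddd u_1\wedge\ddd u_2\wedge\ddd u_3=\pm\ddd t\wedge\ddd\delta_1\wedge\ddd\delta_2$
on $e,X,X\circ X$ gives a Vandermonde determinant, and hence
\[
C=\pm\frac{\ddd\delta_1\,\ddd\delta_2\,\ddd\delta_3}{\ddd\delta_1\wedge\ddd\delta_2}.
\]
Together with $\ddd U\wedge\ddd V=\pm\frac13\delta_1\delta_2\delta_3\,\ddd\delta_1\wedge\ddd\delta_2$ this proves \eqref{4.1}. The form $C$ is meromorphic on $S$. It is holomorphic if and only if $\ord_\Gamma C\geq0$ for all $\Gamma$. We compute this order near a generic point of $\Gamma$.

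{\it 1st case: $\Delta$ does not vanish on $\Gamma$.} The $\delta_i$ are holomorphic and nonzero near the point. None of them is constant on $\Gamma$. Indeed, such a constant would be a root of $\prod_i(z^2-\delta_i^2)$ along all of $\Gamma$, and this polynomial has holomorphic coefficients and equals $z^6$ at $0$. So $\ord_\Gamma C=m(\Gamma)$. As $\omega$ has no pole here, the condition is (A1).

{\it 2nd case: $\nu:=\ord_\Gamma\Delta>0$, and $\Gamma$ is not a base curve.} Exactly two roots coincide on $\Gamma$, say $f_1$ and $f_2$. Then $f_3$ is holomorphic near the point. It is not constant on $\Gamma$, because there $V=-f_3^3/4$ is nonzero but vanishes at $0$. So we can choose local coordinates with $\delta_1=x^{\nu/2}$ and $y=\frac32f_3$. Then $\delta_2=-y-\delta_1/2$ and $\delta_3=y-\delta_1/2$, and we find
\begin{equation}\label{4.2}
C=\pm\frac{\ddd x\,\bigl(\ddd y^2-\frac{\nu^2}{16}x^{\nu-2}\ddd x^2\bigr)}{\ddd x\wedge\ddd y},\qquad
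\eps=\frac2\nu x\paa_x+y\paa_y,\qquad m(\Gamma)=1.
\end{equation}
The condition is (A2). If it holds, the germ at this point is $A_1\times I_2(\nu)$.

{\it 3rd case: $\Gamma$ is a base curve.} Let $x$ be a local equation of $\Gamma$. Near the point, $\Delta$ vanishes only on $\Gamma$. Hence $\delta_i$ is the product of $x^{a_i}$ and a unit which is holomorphic in $(x^{1/6},y)$, with $a_i>0$. The product of the forms $\ddd\delta_i/\delta_i$ has leading term $a_1a_2a_3\,\ddd x^3/x^3$. So $\ord_\Gamma C=m(\Gamma)-3$, and the condition is (A3).

Associativity and \eqref{1.1} pass to the holomorphic extension by continuity.

(b) Let $(M,0)$ be generically semisimple, and let $u_1,u_2,u_3$ be the branches of the function $\Phi$ in Theorem \ref{t2.1} (c). Their symmetric functions are bounded, so they are holomorphic on $(M,0)$. Put $t=\frac13\sum u_i$ and define $U,V$ by $\prod(z-u_i+t)=z^3+Uz+V$. Then $t,U,V$ vanish at $0$, and $e(t)=1$, $e(U)=e(V)=0$. The flow of $e$ identifies $M$ with $(\C,0)\times S$, where $S=\{t=0\}$. As the $u_i$ are generically coordinates, $\ddd U\wedge\ddd V\neq0$ and $M=M(\Lambda)$. By (a), $\Lambda$ is admissible. This construction involves no choices.

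It remains to see that it returns $\Lambda$ when applied to $M(\Lambda)$. The functions $t+f_i$ define a primitive of $\alpha$ on the complement of a hypersurface in $L$. On each irreducible component of $L$ it differs from $\Phi$ by a constant. Both functions tend to zero over $0$, so they agree.

(c) The field $E_0$ in Theorem \ref{t2.1} (c) is $t\paa_t+\eps$.

(d) In the first two cases above, the algebra at a generic point of $\Gamma$ is not local. In the third case, $\ddd\delta_1\wedge\ddd\delta_2$ has order at least $a_1+a_2-1$, so $m(\Gamma)\leq a_3+1$. By symmetry all $a_i\geq2$. Hence all $\ddd f_i$ tend to zero along $\Gamma$, and the algebra there is local. This proves the first claim. If there is no base curve, then $\eps$ has no polar curve, by (A1) and \eqref{4.2}. \hfill$\Box$

\begin{remark}\label{t4.3}
By Lemma \ref{t2.2} (a), $T_0M(\Lambda)\cong Q^{(1)}$ if and only if \eqref{4.1} vanishes at $0$. By \cite[Theorem 7.1]{BH21} this holds for all germs in the next two sections except the reducible ones, the Coxeter germs $A_3,B_3,H_3$ and the germs listed in that theorem.
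\end{remark}

\section{Generically semisimple germs with Euler field}\label{c5}

\noindent
The function $j:=4U^3/\Delta$ is nonconstant and satisfies $\eps(j)=0$. In family (a) below it has a point of indeterminacy at $0$. In the other families it is a holomorphic map to $\P^1$. All exponents below are nonnegative integers.

\begin{theorem}\label{t5.1}
The generically semisimple germs of dimension 3 with an Euler field are precisely the germs $M(U,V)$ in the following five families. No germ lies in two families.

\medskip
(a) Choose
\begin{itemize}
\item a function $r:\P^1\to\N$ which has coprime values at two points and equals $1$ at all others,
\item a nonconstant rational function $j:\P^1\to\P^1$,
\item a finite set $Z\subset\P^1$ and integers $m(z)\geq3$ for $z\in Z$.
\end{itemize}
Let $\nu(z)$ be the product of $r(z)$ and the ramification index of $j$ at $z$. For $z\notin Z$, require the condition and define $m(z)$ as in this table. For all $z$, define $w_z$ by it.
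\[
\begin{array}{c|c|c|c|c}
j(z) & 0 & 1 & \infty & \text{other}\\ \hline
\text{condition for }z\notin Z & \nu(z)=3 & \nu(z)=2 & \nu(z)\geq2 & \nu(z)=1\\
m(z)\text{ for }z\notin Z & 0&0&1&0\\
w_z & (1,1)&(1,2)&(0,0)&(2,3)
\end{array}
\]
Move the two points to $0$ and $\infty$, and put $b=r(0)$, $a=r(\infty)$. Let $\ell_0=x$, $\ell_\infty=y$ and $\ell_z=x^b-zy^a$ for $z\in\C^*$. Then
\begin{gather}
U=\beta\prod_z\ell_z^{p_z},\qquad V=\prod_z\ell_z^{q_z},\nonumber\\
(p_z,q_z)=(m(z)-1)\cdot(2,3)+\nu(z)\cdot w_z,\label{5.1}
\end{gather}
where $\beta\in\C^*$ is such that $4U^3/\Delta=j(x^b/y^a)$. Two such germs are isomorphic if and only if a M\"obius transformation of the source $\P^1$ carries the data $(r,j,Z,m)$ of one to those of the other.

\medskip
(b1) $U=x^{p_1}y^{p_2}$, $V=x^{q_1}y^{q_2}$, with $p_1q_2\neq p_2q_1$ and
$(3p_1-2q_1)(3p_2-2q_2)\geq0$. Each pair $(p_i,q_i)$ is $(1,0)$ or $(0,1)$ or satisfies $p_i+2\leq q_i\leq2p_i-2$.

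\medskip
(b2) $U=\beta x^{2n_1}y^{2n_2}$, $V=x^{3n_1}y^{3n_2}(1+x^{c_1}y^{c_2})$, with $\beta\in\C^*$ and $n_1c_2\neq n_2c_1$. If $4\beta^3\neq-27$, each pair $(n_i,c_i)$ is $(0,1)$ or satisfies $n_i\geq c_i+2$. If $4\beta^3=-27$, each pair satisfies $n_i\geq2$, or else $n_i=0$ and $c_i\geq2$.

\medskip
(c1) $U=x^p$, $V=x^q(\gamma+y)$, with $\gamma\in\C^*$, $3p\neq2q$ and $p+2\leq q\leq2p-2$.

\medskip
(c2) $U=\beta x^{2n}$, $V=x^{3n}(1+x^c(\gamma+y))$, with $\beta,\gamma\in\C^*$ and $c\geq1$. Here $n\geq c+2$ if $4\beta^3\neq-27$, and $n\geq2$ if $4\beta^3=-27$.

\medskip
In (b1) and (b2), a complete invariant is given by the exponents, up to exchanging $x$ and $y$, and by $\beta^3$. In (c1) it is given by $p,q$ and by $\gamma$ up to factors $\zeta^q$ with $\zeta^p=1$. In (c2) it is given by $n,c$ and by $(\beta,\gamma)$ up to $(\beta,\gamma)\mapsto(\zeta^{2n}\beta,\zeta^c\gamma)$ with $\zeta^{3n}=1$.
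\end{theorem}

{\bf Proof:}
By Theorem \ref{t4.2} we have to classify the admissible maps for which $\eps$ is holomorphic.

\medskip
{\bf Step 1: linearization.} Suppose $\eps(0)=0$. Take the formal Jordan decomposition of $\eps$. Its nilpotent part annihilates the eigenfunctions $U$ and $V$, so it is zero because $\ddd U\wedge\ddd V\neq0$. Thus $\eps=w_1x\paa_x+w_2y\paa_y$ in formal coordinates. Some monomial of $U$ and some monomial of $V$ have linearly independent exponents. Their weights are 2 and 3, so $w_1$ and $w_2$ are rational. Hence the flow of $\eps$ has a period in $2\pi i\N$ and defines a circle action on $S$. Averaging over the circle gives holomorphic coordinates in which $\eps$ is linear. At least one weight is positive, say $w_1>0$.

\medskip
{\bf Step 2: $\eps(0)=0$ and $w_2>0$.} Write $\eps=(ax\paa_x+by\paa_y)/N$ with coprime $a,b\in\N$. Then $U$ and $V$ are weighted homogeneous polynomials of degrees $2N$ and $3N$. So $U$, $V$, $\Delta$ and the Jacobian are constant multiples of products of the $\ell_z$, and only the curves $\Gamma_z=\{\ell_z=0\}$ matter in Definition \ref{t4.1}. The function $j$ is a rational function of $z=x^b/y^a$. Put $r(0)=b$, $r(\infty)=a$ and $r=1$ elsewhere. A local coordinate of $\P^1$ at $z$ vanishes to order $r(z)$ along $\Gamma_z$.

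From $j/(1-j)=4U^3/27V^2$ we get the first equality in
\begin{equation}\label{5.2}
\frac{\ddd U\wedge\ddd V}{UV}=\frac{\ddd j}{2j(1-j)}\wedge\frac{\ddd U}{U}
=N\,\frac{z\,j'(z)}{j(1-j)}\cdot\frac{\ddd x\wedge\ddd y}{xy}.
\end{equation}
The second is checked by contracting with $\eps$. Let $p,q,k$ be the orders of $U$, $V$ and \eqref{5.2} along $\Gamma_z$, and write $\nu=\nu(z)$, $m=m(\Gamma_z)$. Then
\[
\begin{array}{c|c|c|c|c}
j(z) & 0 & 1 & \infty & \text{other}\\ \hline
3p-2q & \nu & -\nu & 0 & 0\\
\ord_{\Gamma_z}\Delta & 2q & 3p & 3p+\nu & 3p\\
k & -1 & -1 & \nu-1 & \nu-1
\end{array}
\]
and $-m=k+p+q-\ord_{\Gamma_z}\Delta$. Solving for $(p,q)$ gives \eqref{5.1} in each column.

Suppose that $\Gamma_z$ is not a base curve, i.e.\ $\min(p,q)=0$. In the four columns \eqref{5.1} then gives
\[
\nu=3(1-m),\qquad \nu=2(1-m),\qquad m=1,\qquad \nu=1-m .
\]
In the third column $\ord_{\Gamma_z}\Delta=\nu$, and in the others this order is zero. So (A1) and (A2) are exactly the conditions in (a), with $Z$ the set of base curves. Condition (A3) is $m(z)\geq3$ on $Z$.

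Conversely, let data as in (a) be given. The numbers $p_z,q_z$ are nonnegative, almost all are zero, and $\min(p_z,q_z)>0$ exactly for $z\in Z$. The number $3p_z-2q_z$ is the order of $j/(1-j)$ along $\Gamma_z$. Therefore $\beta$ exists, and the degrees of $U$ and $V$ are positive and in the ratio $2:3$. By \eqref{5.2}, $\ddd U\wedge\ddd V\neq0$. The calculation above gives $m(\Gamma_z)=m(z)$, so $(U,V)$ is admissible. Its field $\eps$ is linear.

An equivalence between two such maps preserves $\eps$. So it is weighted homogeneous and induces a M\"obius transformation which respects $(r,j,Z,m)$. Conversely, let such a transformation be given. We may assume that $a\leq b$, so that both maps have the same weights. The transformation lifts to a weighted homogeneous automorphism: a linear one if $a=b=1$, one of the shape $(x,c_1y+c_2x^b)$ if $a=1<b$, and a diagonal one otherwise. After applying it, the two maps have the same $j$ and the same divisors of $U$ and $V$. So they differ by $(U,V)\mapsto(\tau^2U,\tau^3V)$ for some $\tau\in\C^*$, and the flow of $\eps$ removes $\tau$.

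\medskip
{\bf Step 3: $\eps(0)=0$ and $w_2\leq0$.} The monomials of weight 0 are the powers of one monomial $s$. The monomials of any given weight are the products of one of them with the powers of $s$. Hence $U=\mu_1U_1(s)$ and $V=\mu_2V_1(s)$ with monomials $\mu_i$ and units $U_1,V_1$, and $\mu_1^3/\mu_2^2=s^k$ for some $k\in\Z$.

If two monomials have independent exponents, then arbitrary unit factors of both can be absorbed by multiplying $x$ and $y$ by units. For $k\neq0$ this applies to $\mu_1,\mu_2$ and gives the shape (b1), including the sign condition. For $k=0$ we have $\mu_1=\mu^2$ and $\mu_2=\mu^3$. Choose a unit $W(s)$ and $\beta\in\C^*$ with $U_1=\beta W^2$ and $W(0)^3=V_1(0)$. As $j$ is nonconstant,
\[
U=\beta(\mu W)^2,\qquad V=(\mu W)^3\bigl(1+s^lW_1(s)\bigr)
\]
with $l\geq1$ and a unit $W_1$. The monomials $\mu$ and $s^l$ have independent exponents, and we obtain the shape (b2).

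For both shapes, $\eps$ is linear, and $\Delta$ and $\omega$ are monomials up to units. The pole order of $\omega$ along the $i$-th axis is $1+\min(2p_i-q_i,\,q_i-p_i)$ in (b1). In (b2) it is $1+n_i-c_i$ if $4\beta^3\neq-27$. If $4\beta^3=-27$, it is $1+n_i$, and $\Delta$ has order $6n_i+c_i$. So (A1)--(A3) are the stated conditions.

The exponents are read off from the divisors of $U$ and $V$, and in (b2) also of $V^2/U^3-\beta^{-3}$. The value $j(0)$ determines $\beta^3$. Rescaling $x$ and $y$ multiplies $\beta$ by any third root of unity.

\medskip
{\bf Step 4: $\eps(0)\neq0$.} Choose coordinates with $\eps=\paa_y$. Then
\[
U=x^p\exp(2y)U_1(x),\qquad V=x^q\exp(3y)V_1(x)
\]
with $p,q\geq1$ and units $U_1,V_1$. If $3p\neq2q$, take $\tilde x=U^{1/p}$. Then $V/\tilde x^q$ is a unit with nonzero $y$-derivative. Writing it as $\gamma+\tilde y$ gives the shape (c1).

If $(p,q)=(2n,3n)$, choose $W(x)$ and $\beta$ as in Step 3 and put $\tilde x=x\,(W\exp y)^{1/n}$. Then $U=\beta\tilde x^{2n}$ and $V=\tilde x^{3n}(1+x^cW_1(x))$ with $c\geq1$ and a unit $W_1$. The unit $x^cW_1/\tilde x^c$ has nonzero $y$-derivative. Writing it as $\gamma+\tilde y$ gives the shape (c2).

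For both shapes, $\eps$ is linear in $(x,\gamma+y)$ and does not vanish at $0$. The only zero or pole of $\omega$ is $x=0$, and its order is given by the formulas in Step 3. This yields the stated conditions. An equivalence of two such maps preserves $U$, so it multiplies $x$ by a constant $\zeta$. Comparing the coefficients in $U$ and $V$ gives the stated identifications, and these are realized by rescaling $x$ and $y$.

Finally, the five families are distinguished by whether $j$ is indeterminate at $0$, whether $\eps(0)=0$, and whether $j(0)\in\{0,1\}$. \hfill$\Box$

\begin{remarks}\label{t5.2}
(i) In (a), $r$ and $j$ can be prescribed freely. One only has to include in $Z$ the finitely many points where the conditions fail.

(ii) The germs in \cite[Corollary 7.2]{BH21} other than $A_3,B_3,H_3$ appear in (b1)--(c2). They have a single base curve, with $m=3$.
\end{remarks}

\begin{corollary}\label{t5.3}
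The isomorphism classes of simple germs of dimension 3 correspond bijectively to the conjugacy classes of the following data. The first datum is a subgroup $G\subset PSL_2(\Z)$ of finite index and genus zero. The second is an integer $r_c\geq1$ for each cusp $c$ of $G$. They are subject to two conditions.
\begin{list}{}{}
\item[(i)] $r_c\geq2$ if the cusp $c$ has width 1.
\item[(ii)] The list which consists of the orders of the elliptic points of $G$ and of the numbers $r_c>1$ has at most two entries. If it has two, they are coprime.
\end{list}
At generic points over the curve which belongs to a cusp of width $w_c$, the germ is $A_1\times I_2(r_cw_c)$.
\end{corollary}

{\bf Proof:}
Simple germs are generically semisimple \cite[Definition 2.9]{BH21}. By Theorem \ref{t4.2} (d) they are the germs in Theorem \ref{t5.1} (a) with $Z=\emptyset$, as the other families have base curves. Then $j$ is branched only over $0,1,\infty$, with indices dividing 3 over $0$ and dividing 2 over $1$. Up to M\"obius transformations, such functions are the projections from the modular curves of genus zero to that of $PSL_2(\Z)$, and they correspond to the conjugacy classes of the groups $G$. At an elliptic point $r$ must be its order, and at every other point with $j\neq\infty$ it must be 1. At a cusp, $\nu=r_cw_c$. \hfill$\Box$

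\begin{examples}\label{t5.4}
(i) The index of $G$ is $\deg j=6N/ab$. Known germs have the following data.
\begin{center}\small
\begin{tabular}{c|c|c|l}
germ & index & cusp widths & points with $r>1$\\ \hline
$A_1^3$ & 6 & 2, 2, 2 & none\\
$A_3$ & 4 & 3, 1 & elliptic of order 3, cusp of width 1 ($r_c=2$)\\
$B_3$ & 9 & 4, 3, 2 & elliptic of order 2\\
$H_3$ & 10 & 5, 3, 2 & elliptic of order 3\\
\cite[Lemma 6.5]{BH21} & 12 & 3, 3, 3, 3 & none
\end{tabular}
\end{center}
The last line is $G=\Gamma(3)$.

(ii) Write any Belyi map $\P^1\to\P^1$ as $-\delta_1/\delta_2$, with coprime binary forms $\delta_1,\delta_2$ of equal degree, and put $\delta_3=-\delta_1-\delta_2$. Then $\ddd\delta_1\wedge\ddd\delta_2$ vanishes only on $\delta_1\delta_2\delta_3=0$, the function $\Delta$ is a square, and there is no base curve. So every dessin d'enfant of genus zero gives a simple germ.
\end{examples}

\section{Classification of all generically semisimple germs}\label{c6}

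\noindent
Without an Euler field, we replace the $\C^*$-action by a modification of the $(U,V)$-plane. Over it $\Lambda$ becomes a map with discrete fibers which is branched only along a normal crossing divisor.

\begin{notations}\label{t6.1}
Let $Y_0$ be the minimal embedded resolution of the cusp $\{\Delta=0\}$ in the $(U,V)$-plane. A {\it model} is a surface $\sigma:Y\to Y_0\to\C^2$ which arises from $Y_0$ by blowing up finitely many, possibly infinitely near, points over $0$. These points are its {\it centers}. Models are compared over the fixed $(U,V)$-plane. The {\it last curves} of $Y$ are the $(-1)$-curves which are contracted in $Y_0$. They belong to those centers over which no further center lies.

The curve $D=\{\Delta\circ\sigma=0\}$ has normal crossings. It consists of the exceptional curves and the strict transform $B$ of the cusp. For a component $F$ of $D$ put
\[
\kappa(F):=-1-\ord_F\sigma^*\bigl(\ddd U\wedge\ddd V/\Delta\bigr).
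\]
Then $\kappa(B)=0$, and the three exceptional curves of $Y_0$ have $\kappa=0,0,1$ in the order of their appearance. Blowing up a node $F\cap F'$ gives a curve with $\kappa=\kappa(F)+\kappa(F')$. Blowing up another point of $F$ gives $\kappa=\kappa(F)-1$.

For the exceptional curves $F$ and the nodes $o$ of $D$, choose small plumbing neighborhoods $N_F$ and $N_o$. Here $N_F\cap N_{F'}=N_o$ if $F\cap F'=\{o\}$, and $N_F\cap N_{F'}=\emptyset$ if the curves are disjoint. These neighborhoods may always be shrunk.
\end{notations}

\begin{lemma}\label{t6.2}\cite[I.16, III.5]{BHPV04}
Let $N\subset Y$ be open. Every finite unbranched covering of $N-D$ extends uniquely to a normal finite branched covering of $N$. At each of its points this covering is smooth or has a cyclic quotient singularity, which is determined by the local monodromy. Singular points lie only over nodes. Locally, the preimage of each branch of $D$ is a smooth irreducible curve. At a smooth point the covering has the shape $(x,y)\mapsto(x^{n_1},y^{n_2})$ in coordinates adapted to $D$, with exponent 1 for an axis which is not in $D$.
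\end{lemma}

\begin{definition}\label{t6.3}
Let $Y$ be a model. A {\it datum} on $Y$ is of one of two kinds. It defines a normal surface germ $X$ along a compact connected set $K$, a map $\lambda:X\to Y$, and a list of {\it free branches} $(F,n)$, where $F$ is a component of $D$ and $n\in\N$.

(a) A {\it point datum} is a point $o\in\sigma^{-1}(0)$ with a number $n_F\in\N$ for each component $F$ of $D$ through $o$. Here $X$ is the smooth local covering with these ramification indices, $K$ is its point over $o$, and the free branches are the pairs $(F,n_F)$.

(b) A {\it block} over an exceptional curve $F$ is a connected finite unbranched covering of $N_F-D$. Its {\it ends} are the connected components of its restrictions to the sets $N_o-D$, for the nodes $o\in F$. A {\it gluing} is an isomorphism over $N_o-D$ between an end of a block over $F$ and an end of a block over $F'\neq F$, where $F\cap F'=\{o\}$.

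A {\it tree datum} is a nonempty finite family of blocks with gluings. Each end is glued at most once, and the graph of blocks and gluings is a tree. Extend the blocks by Lemma \ref{t6.2} and glue them. This gives $X$ and $\lambda$. (An end is open and closed in the part of its block over $N_o$, so $X$ is Hausdorff.) Each block over $F$ contains one compact irreducible curve over $F$, and $K$ is the union of these curves. An unglued end of a block over $F$ at the node $F\cap F'$ gives the free branch $(F',n)$, where $n$ is its ramification index over $F'$.

(c) A datum is {\it admissible} if it satisfies the following conditions.
\begin{list}{}{}
\item[(T1)] A free branch $(B,n)$ has $n\geq2$. A free branch $(F,n)$ with $F\neq B$ has $n\kappa(F)\geq2$.
\item[(T2)] Every last curve of $Y$ occurs in a free branch.
\item[(T3)] For a tree datum: the preimage of $K$ in the minimal resolution of $X$ can be blown down to a smooth point.
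\end{list}
\end{definition}

\begin{remark}\label{t6.4}
A tree datum is a finite combinatorial object. Let $F$ meet $k$ other components of $D$. By \cite{Mu61}, $\pi_1(N_F-D)$ is generated by a central meridian $g$ of $F$ and meridians $g_1,\dots,g_k$ of these components, with the relation $g_1\cdots g_k=g^{-F\cdot F}$. So a block is a transitive tuple of permutations with these relations. Its ends are the orbits of the groups $\langle g,g_i\rangle$, and a gluing is an equivariant bijection of two such orbits.

The dual graph in (T3) can be computed from the permutations. The genera follow from the Riemann--Hurwitz formula. Each end contributes the Hirzebruch--Jung chain of its stabilizer in $\Z^2$. The remaining self-intersection numbers follow from the fact that the divisor of $\Delta$ has intersection number zero with every compact curve. Condition (T3) says that all genera are zero and that successive contractions of $(-1)$-curves remove the whole graph.
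\end{remark}

\begin{theorem}\label{t6.5}
(a) The isomorphism classes of generically semisimple germs of dimension 3 correspond bijectively to the isomorphism classes of pairs of a model $Y$ and an admissible datum on $Y$. The germ of a datum is $M(\Lambda)$, where $S$ is obtained from $X$ by contracting $K$ and $\Lambda$ is induced by $\sigma\circ\lambda$.

(b) The components of $\{\Delta=0\}\subset S$ correspond to the free branches $(F,n)$. The base curves are those with $F\neq B$, and they have $m=1+n\kappa(F)$.

(c) The germ has an Euler field if and only if the action $(U,V)\mapsto(\tau^2U,\tau^3V)$ of $\C^*$ lifts to $Y$.
\end{theorem}

{\bf Proof:}
By Theorem \ref{t4.2} (b), we have to match admissible data with admissible maps.

\medskip
{\bf Step 1: the map of a datum.} By (T3) there is a contraction $\rho:(X,K)\to S$ to a smooth germ. For a point datum, $\rho$ is the identity. The map $\sigma\circ\lambda$ sends $K$ to $0$ and descends to $\Lambda:S\to(\C^2,0)$. Outside $\Delta=0$ it is locally biholomorphic, so (A1) holds.

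The components of $\{\Delta=0\}\subset S$ come from those components of $\lambda^{-1}(D)$ which do not lie in $K$. There is one such curve $\Gamma$ for each free branch $(F,n)$. At a generic point of $\Gamma$ the map $\lambda$ is $(x,y)\mapsto(x^n,y)$. Hence
\[
-m(\Gamma)=n\,(-1-\kappa(F))+n-1=-1-n\kappa(F).
\]
If $F=B$, then $\Gamma$ is not a base curve and $\ord_\Gamma\Delta=n$. Otherwise $\Gamma$ is a base curve. So (A2) and (A3) together are equivalent to (T1). This also proves (b).

\medskip
{\bf Step 2: the model of a map.} Let $\Lambda$ be admissible. For every model $Y$, the meromorphic lift $\sigma^{-1}\circ\Lambda$ is holomorphic on a punctured neighborhood of $0$ in $S$. It either contracts a given base curve $\Gamma$ to a point or maps it onto an open piece of an exceptional curve.

Start with $Y_0$. As long as $\Gamma$ is contracted, blow up its image. The Jacobian of a blowing up vanishes on the new curve, so each step lowers the order along $\Gamma$ of the Jacobian of the lift. Therefore $\Gamma$ determines a finite, possibly empty, sequence of infinitely near points. Let $Y_\Lambda$ be the model whose centers are the points of these sequences, for all base curves.

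A model does not contract $\Gamma$ if and only if its centers include the sequence of $\Gamma$. The curve $\Gamma$ maps onto an open piece of the curve of a center if and only if this center ends its sequence. Consequently $Y_\Lambda$ is the only model with the following two properties:
\begin{list}{}{}
\item[($*$)] no base curve is contracted, and every last curve contains the image of a base curve.
\end{list}

\medskip
{\bf Step 3: the datum of a map.} Put $Y=Y_\Lambda$. Let $X$ be the normalization of the graph of $\sigma^{-1}\circ\Lambda$ in $S\times Y$, with the projections $\rho:X\to S$ and $\lambda:X\to Y$. The map $\rho$ is proper and is an isomorphism outside the compact connected set $K=\rho^{-1}(0)$. By (A1), $\lambda$ is locally biholomorphic outside $\lambda^{-1}(D)$.

The map $\lambda$ contracts no curve germ at a point of $K$. A curve in $K$ is not contracted, because $X\to S\times Y$ is finite. Any other contracted curve would give a curve through $0$ on which $\Lambda$ is constant, hence a base curve, and this is excluded by $(*)$. So $\lambda$ is a finite germ at each point of $K$, and Lemma \ref{t6.2} describes it.

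If $K$ is a point, then $X=S$ is smooth, and we obtain a point datum. Otherwise $K$ is a curve. A component $K_i$ of $K$ maps onto an exceptional curve $F$. At each point of $K_i$ the preimage of $F$ is irreducible, so it equals $K_i$. Choose a small relatively compact neighborhood $W$ of $K_i$ with $\overline W\cap\lambda^{-1}(F)=K_i$, and shrink $N_F$ until it misses $\lambda(\paa W)$. Then $W\cap\lambda^{-1}(N_F)\to N_F$ is proper with discrete fibers. It is connected, since each of its components meets $K_i$. So it is the extension of a block.

Again by Lemma \ref{t6.2}, two components of $K$ can meet only over a node, and then they lie over its two different branches. The germ of $X$ at such a point defines a gluing. A resolution of $X$ arises from the smooth germ $S$ by blowing up points. Therefore (T3) holds and the graph of blocks is a tree. The surface glued from this tree datum maps to $X$ by a local isomorphism which is bijective on the compact sets $K$. So it is the germ $(X,K)$.

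For both kinds of data, (T1) follows from the calculation in Step 1, and (T2) follows from $(*)$.

\medskip
{\bf Step 4: the constructions are inverse.} Applying Step 1 to the datum of Step 3 returns $\Lambda$. Conversely, start with an admissible datum on $Y$ and form $\Lambda$. The map $\lambda$ contracts no curve, and (T2) holds. So $Y$ satisfies $(*)$, and $Y=Y_\Lambda$. The map $(\rho,\lambda):X\to S\times Y$ is finite and bimeromorphic onto the graph, and $X$ is normal. Hence $X$ is the normalized graph, and Step 3 returns the datum. Both constructions respect isomorphisms. This proves (a).

\medskip
{\bf Step 5: Euler fields.} Suppose that the action lifts to $Y$. Its generator is tangent to $D$. A field tangent to the first axis lifts holomorphically under $(x,y)\mapsto(x^n,y)$. So $\eps$ has no polar curve and is holomorphic.

Conversely, let $\eps$ be holomorphic. It preserves the ideal $(U,V)$, so it is tangent to each base curve. The action lifts to $Y_0$. Suppose that it lifts to a model in which a base curve is contracted to a point $o$. The lift of $\Lambda$ maps $\eps$ to the generator of the action, so the generator vanishes at $o$. Hence the action lifts to the blowing up of $o$. By induction it lifts to $Y_\Lambda$. Now (c) follows from Theorem \ref{t4.2} (c). \hfill$\Box$

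\begin{corollary}\label{t6.6}
The isomorphism classes of generically semisimple germs of dimension 3 fall into countably many families, each with finitely many parameters. There is one parameter for each center of $Y$ which is not a node, and one more for a point datum whose point is not a node.
\end{corollary}

{\bf Proof:}
A model is given by a finite sequence of centers. Each center is a node or an arbitrary point of a punctured projective line. The same holds for the point of a point datum. By Remark \ref{t6.4}, the remaining data range over a countable set. This set and the conditions (T1)--(T3) depend only on the dual graph of $D$ with its self-intersection numbers and the numbers $\kappa$. These do not change when the points move. \hfill$\Box$

\begin{examples}\label{t6.7}
(i) Let $2\leq p<q$, $0\leq k\leq p-2$ and $\gamma_0\neq0$. Put
\[
\delta_1=-x^p,\qquad \delta_3=x^q(\gamma_0+\gamma_1x+\dots+\gamma_kx^k+x^ky).
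\]
The only zero or pole of $\omega$ is the base curve $x=0$, with $m=p+1-k$. So the map is admissible. The field $\eps$ has a pole of order $k$. For $k=p-2$ these germs occur in \cite[Theorem 7.1 (a)]{BH21}. For $k<p-2$ the tangent algebra is $Q^{(1)}$ along the whole surface $x=0$.

(ii) Let $G=xy(x+y)$ and $H=xy^2$, so that $\ddd G\wedge\ddd H=3x^2y^2\,\ddd x\wedge\ddd y$. For $n\geq5$ put
\[
\delta_1=G^n,\qquad \delta_2=G^n(1+G+GH).
\]
Up to a unit, $\omega=x^2y^2G^{-n}\,\ddd x\wedge\ddd y$. There are three base curves, with $m=n-2,\,n-2,\,n$. So the map is admissible, and it comes from a tree datum, as a point datum has at most two free branches. We have $\eps(H)=-(1+H)/n$, while $\ddd H(0)=0$. Hence this germ has no Euler field.
\end{examples}

\end{document}
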